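\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\CO}{\mathcal O}
\newcommand{\bO}{\overline{\mathcal O}}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title[The stochastic Gierer--Meinhardt system in every dimension]{The stochastic Gierer--Meinhardt system in every dimension: global strong solutions and critical exponents}
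\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gierer--Meinhardt system describes an activator $u$ and an inhibitor $v$ which are produced at the rates $u^p/v^q$ and $u^r/v^s$. For $(p,q,r,s)=(2,1,2,0)$ and a spatially regular multiplicative noise, Hausenblas and Panda obtained martingale solutions in dimensions one and two. They left uniqueness in dimension two open.

We prove global existence and pathwise uniqueness of strong solutions in every dimension whenever $p-1<r$ and $(p-1)(s+1)\le qr$. The covariance $(\mathrm{Id}-\Delta)^{-\gamma}$ is allowed in the whole range in which the linear equation has a square integrable solution, and the initial data may be measures. We also show that, for $r<s+3$, neither condition on the exponents can be relaxed. In particular, blow-up occurs on the critical line $p-1=r$, even without noise and even when the kinetic system is globally solvable.
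\end{abstract}

\maketitle

\noindent\textbf{Keywords and phrases:} Gierer--Meinhardt system, multiplicative noise, pathwise uniqueness, random Green function, diffusion-induced blow-up.

\noindent\textbf{AMS subject classification (2020):} Primary 60H15, 35K57; Secondary 35B44, 92C15.

\section{Introduction}

Turing \cite{Tu} observed that two substances which react and diffuse can turn a uniform state into a spatial pattern. In the model of Gierer and Meinhardt \cite{GM}, an activator enhances its own production at a superlinear rate. The only thing that restrains it is an inhibitor which it also produces. Both reaction terms are positive, so no combination of the two masses is conserved. It is therefore not evident that solutions exist for all times, and noise makes the question harder.

\subsection{The Deterministic Gierer--Meinhardt Model}
On a bounded domain $\CO\subset\RR^d$, with Neumann boundary conditions, the model is
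\begin{equation}\label{det}
\partial_tu=D_1\Delta u+\kappa_1\frac{u^p}{v^q}-\mu_1u,\qquad
\partial_tv=D_2\Delta v+\kappa_2\frac{u^r}{v^s}-\mu_2v .
\end{equation}
Throughout, $D_j,\kappa_j,q,r>0$, $p>1$ and $s\ge0$. After work of Masuda and Takahashi \cite{MT}, global existence was proved for $\frac{p-1}{r}<\min\{1,\frac q{s+1}\}$ by Li, Chen and Qin \cite{LCQ} and by Jiang \cite{Ji}. The case $\frac{p-1}r=\frac q{s+1}<1$ was treated by Li, Peng and Song \cite{LPS} for $D_1=D_2$, and recently by Song and Song \cite{SS} in general. Ni, Suzuki and Takagi \cite{NST} found spatially constant solutions which blow up when $p-1>r$. On the line $p-1=r$ there are some global existence results \cite{LPS,So}. We know of no earlier example of blow-up with $p-1=r$ and $q>s+1$, where all spatially constant solutions are global.

\subsection{The Stochastic Model}
Random fluctuations of the decay rates lead to the It\^o system
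\begin{equation}\label{sys}
\left\{\begin{aligned}
du&=\Big[D_1\Delta u+\kappa_1\frac{u^p}{v^q}-\mu_1u\Big]dt+u\,dW_1,&u(0)&=u_0,\\
dv&=\Big[D_2\Delta v+\kappa_2\frac{u^r}{v^s}-\mu_2v\Big]dt+v\,dW_2,&v(0)&=v_0 .
\end{aligned}\right.
\end{equation}
We let $\mu_j$ depend on $x$, so that Stratonovich noise is included.

The closest earlier work is that of Hausenblas and Panda \cite{HP}. They take $(p,q,r,s)=(2,1,2,0)$, $d\le2$, and Stratonovich noise with covariance $(\mathrm{Id}-\Delta)^{-\gamma_j}$, $\gamma_j>d$. They obtain a martingale solution, prove pathwise uniqueness for $d=1$, and leave $d=2$ open. Kelkel and Surulescu \cite{KS} studied a saturated system locally in time, and Winter, Xu, Zhai and Zhang \cite{WXZZ} studied the shadow system. For general stochastic reaction-diffusion systems there is a local theory with rough noise \cite{AGV}, and there are global results under dissipativity \cite{AV} or triangular control of mass \cite{MS}. The reaction terms in \eqref{sys} have neither property, and they are singular at $v=0$.

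\subsection{Novelty of the Paper}
Theorem \ref{main} gives unique global strong solutions in every dimension, for all exponents covered by \cite{Ji,LCQ,SS}. It answers the question of \cite{HP} in the solution class used there. The condition $\gamma_j>d$ is replaced by $\gamma_j>d/2$ for Stratonovich noise. For It\^o noise it is replaced by $\gamma_j>d/2-1$ if $d\ge2$, and by $\gamma_j>-1/4$ if $d=1$. For the classical exponents, $u_0$ may be any nonnegative element of $H^{-1}$. Section \ref{sharp} explains in what sense these conditions are optimal. It also proves blow-up on the line $p-1=r$.

With such rough noise the It\^o formula cannot be applied to the functional $\int u^mv^{-n}$ of \cite{MT,LCQ,Ji,SS}. Instead, we show that the Green functions of the two linear stochastic equations satisfy two-sided Gaussian bounds almost surely. This places $u$ below, and $v$ above, solutions of heat equations with constant coefficients. We apply the functional to these two envelopes. The construction of a Green function from its chaos series and Kolmogorov's theorem follows Alberts, Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{AJRS}, who treat white noise on the line. Related moment bounds on Lipschitz domains are due to Candil, Chen and Lee \cite{CCL}.

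Section \ref{hyp} contains the hypotheses and the results. The main theorem is proved in Section \ref{proof}, using the estimates of Section \ref{aux} and the uniqueness theorem of Section \ref{uniq}. Section \ref{sharp} concerns optimality. The linear theory is in the two appendices.

\begin{notation}
The domain $\CO\subset\RR^d$, $d\ge1$, is bounded, connected and Lipschitz, and $T>0$ is arbitrary. Let $A=-\Delta$ with Neumann conditions, with orthonormal eigenfunctions $e_k$ and eigenvalues $\lambda_k$. Put $P_t=e^{-tA}$ and $H^\alpha=D(A^{\alpha/2})$, and let $H^{-1}$ be the dual of $H^1$. We write $|\cdot|$ for norms in space and $\|\cdot\|$ for norms in space-time. Further,
\[
f_1=\kappa_1\frac{u^p}{v^q},\quad f_2=\kappa_2\frac{u^r}{v^s},\quad
U=\kappa_1\frac{u^{p-1}}{v^q},\quad V=\kappa_2\frac{u^r}{v^{s+1}},\quad
g_a(t,x)=t^{-d/2}e^{-a|x|^2/t}.
\]
The functions $f_1,f_2,U,V$ are extended by zero outside their domain.
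\end{notation}

\section{Hypotheses and the Main Result}\label{hyp}

Let $(\Omega,\mathcal F,\mathbb F,\mathbb P)$ be a filtered probability space satisfying the usual conditions.

\begin{hypo}\label{Hexp}
We have $p-1<r$ and $(p-1)(s+1)\le qr$. Equivalently,
\[
\theta:=\frac{p-1}r\in(0,1),\qquad \delta:=q-\theta(s+1)\ge0 .
\]
\end{hypo}

This hypothesis will be used through the identity
\begin{equation}\label{UV}
U=\kappa_1\kappa_2^{-\theta}\,V^\theta v^{-\delta}.
\end{equation}

\begin{hypo}\label{Hnoise}
For $j=1,2$, let $W_j=\sum_k\phi^j_kB^j_k$, where $(B^j_k)_k$ are independent $\mathbb F$-Brownian motions, and let $\phi^j_k,\mu_j\in L^\infty(\CO)$. Each $W_j$ is of one of the following types.
\begin{enumerate}[label=(\alph*)]
\item For $\psi\in L^2$ we have $\sum_k\la\psi,\phi^j_k\ra^2=\iint\Gamma_j(x,y)\psi(x)\psi(y)\,dx\,dy$, where $|\Gamma_j(x,y)|\le C|x-y|^{-\beta}$ and $0<\beta<\min\{2,d\}$. We then put $E_j=L^2$.
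\item $d=1$, $\mu_j$ is constant, and $\phi^j_k=\sigma_j(1+\lambda_k)^{\alpha/2}e_k$ with $0\le\alpha<\frac14$. We then put $E_j=H^\alpha$.
\end{enumerate}
The processes $W_1$ and $W_2$ need not be independent.
\end{hypo}

\begin{hypo}\label{Hinit}
The data $u_0,v_0$ are $\mathcal F_0$-measurable finite nonnegative measures on $\bO$. There is $b\ge0$ with $b\delta<1-\theta$ such that, almost surely,
\[
\text{(i)}\quad\inf_{0<t\le1,\ x\in\CO}t^{-b}P_tv_0(x)>0,\qquad\qquad
\text{(ii)}\quad\int_0^1t^{-bs}|P_tu_0|^r_{L^{r\vee1}}\,dt<\infty .
\]
\end{hypo}

Bounded data with $\inf v_0>0$ satisfy this with $b=0$. Put $L_j=-D_jA-\mu_j$.

\begin{definition}\label{sol}
A \emph{solution} of \eqref{sys} is a pair $(u,v)$ of adapted, weakly continuous processes on $[0,T]$ with values in the finite nonnegative measures on $\bO$, starting at $(u_0,v_0)$, with the following properties. For every $t_0\in(0,T)$, almost surely,
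\[
u\in L^2(t_0,T;E_1),\quad v\in L^2(t_0,T;E_2),\quad v>0\text{ a.e.},\quad f_1,f_2\in L^1((t_0,T)\times\CO).
\]
Moreover, for $(X,f,j)=(u,f_1,1)$ and $(v,f_2,2)$, all $\varphi\in D(A)\cap C(\bO)$ and all $t\in[t_0,T]$,
\begin{equation}\label{weak}
\la X(t),\varphi\ra=\la X(t_0),\varphi\ra+\int_{t_0}^t\big(\la X,L_j\varphi\ra+\la f,\varphi\ra\big)d\tau+\sum_k\int_{t_0}^t\la X\varphi,\phi_k^j\ra\,dB^j_k .
\end{equation}
\end{definition}

The definition asks for no boundedness, no moments and no bound on $1/v$.

\begin{theorem}\label{main}
Under Hypotheses \ref{Hexp}, \ref{Hnoise} and \ref{Hinit}, the following hold.
\begin{enumerate}[label=(\roman*)]
\item System \eqref{sys} has a solution on $[0,T]$. It is strong, that is, adapted to the completed filtration generated by the data and the driving Brownian motions.
\item Any two solutions are indistinguishable.
\item Almost surely, $u$ and $v$ are continuous on $(0,T]\times\bO$, and for some random $c,C>0$,
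\[
cP_{ct}u_0\le u(t)\le CP_{Ct}u_0,\qquad v(t)\ge ct^b,\qquad 0<t\le T .
\]
If $u_0,v_0\in C(\bO)$ and $v_0>0$, then $u$ and $v$ are continuous on $[0,T]\times\bO$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{classical}
Let $(p,q,r,s)=(2,1,2,0)$, let $\mu_j$ be constant, and let $\phi_k^j=\sigma_j(1+\lambda_k)^{-\gamma_j/2}e_k$. Suppose that the $\mathcal F_0$-measurable data satisfy $0\le u_0\in H^{-1}$, $0<v_0\in L^1$ and $1/v_0\in L^m$ almost surely, for some $m>d/2$. Then the conclusions of Theorem \ref{main} hold for the It\^o system if
\[
\gamma_1,\gamma_2>\gamma_*:=\max\Big\{\frac d2-1,\ \frac d4-\frac12\Big\},
\]
and for the Stratonovich system if $\gamma_1,\gamma_2>d/2$.
\end{corollary}

\begin{proof}
For $\gamma>0$, the operator $(1+A)^{-\gamma}$ is a multiple of $\int_0^\infty t^{\gamma-1}e^{-t}P_t\,dt$. By the Gaussian bound \eqref{H1} below, its kernel is at most $C|x-y|^{-\beta}$ for every $\beta>\max\{0,d-2\gamma\}$, and it is bounded if $\gamma>d/2$. So the noise is of type (a), or of type (b) if $d=1$ and $\gamma_j\le0$. If $\gamma_j>d/2$, the Stratonovich correction $\frac12\sum_k(\phi^j_k)^2$ is bounded and can be included in $\mu_j$.

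Here $\theta=\delta=\frac12$, so we need $b<1$. Jensen's inequality gives $P_tv_0\ge(P_tv_0^{-m})^{-1/m}\ge ct^{d/(2m)}$. Finally, $\int_0^1|P_tu_0|_{L^2}^2dt$ is comparable to $|u_0|^2_{H^{-1}}$.
\end{proof}

\begin{remark}
The data in \cite{HP} satisfy $u_0\in H^{1-\rho}$ with $1\le\rho<\frac65$, $v_0\in L^2$ and $1/v_0\in L^{31/7}$, so Corollary \ref{classical} covers them. The nonnegative solutions considered there are solutions in the sense of Definition \ref{sol}. Thus the martingale solution of \cite{HP} is strong and pathwise unique also for $d=2$. We prove no moment estimates, but in that setting those of \cite{HP} concern the same solution.
\end{remark}

The second theorem concerns the necessity of Hypothesis \ref{Hexp}. It includes the deterministic system \eqref{det}.

\begin{theorem}\label{blow}
Let $\mu_j$ be constant and $W_j=\sigma_jB^j$, with real Brownian motions $B^j$ and $\sigma_j\ge0$. In each of the following cases there are smooth, positive, deterministic data whose local solution becomes unbounded before time $T$ with positive probability:
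\begin{enumerate}[label=(\roman*)]
\item $p-1>r$ or $(p-1)(s+1)>qr$;
\item $p-1=r$, $q=s+1$ and $\kappa_2/\kappa_1<r/(4q)$;
\item $p-1=r<s+3$, $q>s+1$, $\CO$ is an interval or a box, and $D_2/D_1\le D_0$, where $D_0>0$ depends only on $r$.
\end{enumerate}
\end{theorem}

Cases (i) and (ii) are kinetic blow-up of the familiar kind, cf.\ \cite{NST,LPS}. The new case is (iii).

\begin{remark}
For $r<s+3$, Hypothesis \ref{Hexp} is thus necessary and sufficient for all smooth positive data to have global continuous solutions, for all admissible domains, coefficients and noises. The only exponents for which we do not decide this question are $p-1=r\ge s+3$, $q>s+1$. We also do not know what happens in case (iii) when $D_2/D_1$ is large.
\end{remark}

\section{Proof of the Main Result}\label{proof}

\subsection{Technical Preliminaries}
Let $H_t(x,y)$ be the kernel of $e^{tL_j}$ or of $P_t$. It is symmetric and continuous, and the semigroup is strongly continuous on $C(\bO)$. On each bounded time interval there are $a,\ep,C>0$ such that
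\begin{align}
C^{-1}g_C(t,x-y)\le H_t(x,y)&\le Cg_a(t,x-y),\label{H1}\\
|H_t(x,y)-H_{t'}(x',y)|&\le C(\varrho^2/t)^\ep g_a(t,x-y),\label{H2}
\end{align}
where $t'\ge t$ and $\varrho:=|x-x'|+(t'-t)^{1/2}\le t^{1/2}$. For $P_t$ these are the Gaussian and H\"older estimates for the Neumann kernel \cite{GS,St}. A bounded potential preserves them, by the Feynman--Kac and Duhamel formulas.

The noise enters only through the next two propositions, which are proved in the appendices. We write $G_j(t,\sigma)$ for the operator with kernel $G_j(t,\cdot\,;\sigma,\cdot)$.

\begin{proposition}\label{green}
For $j=1,2$ there is a random kernel $G_j(t,x;\sigma,y)$, $0\le\sigma<t\le T$, $x,y\in\bO$, which depends only on the increments of $(B^j_k)_k$ on $[\sigma,t]$. Almost surely it has the following properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $G_j$ is continuous, and $G_j(t,\tau)G_j(\tau,\sigma)=G_j(t,\sigma)$ for $\sigma<\tau<t$.
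\item There is a finite random $\Lambda\ge1$ such that, for all values of the arguments,
\[
\Lambda^{-1}g_\Lambda(t-\sigma,x-y)\le G_j(t,x;\sigma,y)\le\Lambda g_{1/\Lambda}(t-\sigma,x-y).
\]
\item For $\varphi\in C(\bO)$, both $G_j(t,\sigma)\varphi$ and $G_j(t,\sigma)^*\varphi$ tend to $\varphi$ uniformly as $t-\sigma\to0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{voc}
Let $t_0\in(0,T)$, and let $X_0$ be $\mathcal F_{t_0}$-measurable with values in $L^2$. Let $f\ge0$ be progressively measurable and almost surely in $L^1((t_0,T)\times\CO)$. Put
\[
Y(t)=G_j(t,t_0)X_0+\int_{t_0}^tG_j(t,\sigma)f(\sigma)\,d\sigma .
\]
\begin{enumerate}[label=(\alph*)]
\item If a progressively measurable $X$ with paths in $L^2(t_0,T;E_j)$ satisfies \eqref{weak} with $X(t_0)=X_0$, then $X=Y$ almost everywhere.
\item If $f$ is almost surely bounded, then $Y$ is such a process.
\end{enumerate}
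\end{proposition}

\subsection{Proof of Theorem \ref{main}}
There are four steps. We first formulate a problem for fixed $\omega$. We solve it for continuous data, then for general data, and finally return to \eqref{sys}.

\medskip\noindent\textbf{Step I. The pathwise problem.}
Fix $\omega$ such that (G1)--(G3) and Hypothesis \ref{Hinit} hold. Until the end of Section \ref{uniq}, constants may depend on $\Lambda,\CO,T,b$ and the parameters of the system.

A \emph{pathwise solution} on $[0,T']$, $T'\le T$, is a pair of Borel functions $u,v:(0,T']\times\bO\to[0,\infty]$, finite a.e., with $v>0$ and $f_1,f_2\in L^1((0,T')\times\CO)$, such that everywhere
\begin{equation}\label{duh}
\begin{aligned}
u(t)&=G_1(t,0)u_0+\int_0^tG_1(t,\sigma)f_1(\sigma)\,d\sigma,\\
v(t)&=G_2(t,0)v_0+\int_0^tG_2(t,\sigma)f_2(\sigma)\,d\sigma .
\end{aligned}
\end{equation}
By (G1), these identities can be restarted at any later time. By (G2) and \eqref{H1},
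\begin{equation}\label{low}
u(t)\ge cP_{ct}u_0,\qquad v(t)\ge cP_{ct}v_0\ge c_0t^b
\end{equation}
for some $c_0>0$, and
\begin{equation}\label{mass}
|v(t)|_{L^1}\le Cv_0(\bO)+C\int_0^t|f_2(\sigma)|_{L^1}d\sigma .
\end{equation}
The analogue of \eqref{mass} holds for $u$. By Theorem \ref{unique} there is at most one pathwise solution.

\medskip\noindent\textbf{Step II. Continuous data.}

\begin{claim}\label{c1}
For strictly positive $u_0,v_0\in C(\bO)$ there is a pathwise solution on $[0,T]$.
\end{claim}

\begin{proof}
In $f_1$ and $f_2$, replace $u$ and $v$ by their truncations to $[1/n,n]$. The reaction terms become Lipschitz and remain positive. So Picard iteration converges in $C([0,T]\times\bO)^2$ to a pair $(u^n,v^n)$, which is bounded below by a positive constant independent of $n$.

Let $T_n$ be the first time at which one component reaches $n$, and $T_n=T$ if there is none. For large $n$ the pair is a pathwise solution on $[0,T_n]$, and these solutions extend one another. They therefore agree on a common interval $[0,t_0]$. Proposition \ref{apriori} and Corollary \ref{reg}, with $b=0$, bound them on $[t_0,T_n]$ independently of $n$. Hence $T_n=T$ for large $n$.
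\end{proof}

\noindent\textbf{Step III. General data.}

\begin{claim}\label{c2}
Under Hypothesis \ref{Hinit} there is a pathwise solution on $[0,T]$.
\end{claim}

\begin{proof}
If $u_0=0$, take $u=0$ and $v=G_2(\cdot,0)v_0$. Otherwise let $(u^n,v^n)$ be the solution of Claim \ref{c1} with data $(P_{1/n}u_0,P_{1/n}v_0)$. Since $P_{1/n}$ preserves constant lower bounds, $v^n\ge c_0t^b$ for all $n$. Let $t_n\le T$ be the largest time with $\int_0^{t_n}|f_2^n|_{L^1}dt\le1$. On $(0,t_n]$, Proposition \ref{gauss} and \eqref{H1} give $u^n(t)\le CP_{Ct+1/n}u_0$, with $C\ge1$ independent of $n$. Therefore
\begin{equation}\label{ui}
|f_2^n(t)|_{L^1}\le Ct^{-bs}|P_tu_0|^r_{L^{r\vee1}},\qquad0<t\le t_n .
\end{equation}
The right side is integrable, so $\inf_nt_n>0$. Proposition \ref{apriori} now bounds $\|f_2^n\|_{L^1}$ on $[0,T]$ uniformly in $n$.

By Corollary \ref{reg}, a subsequence of $(u^n,v^n)$ converges locally uniformly on $(0,T]\times\bO$. By \eqref{ui} and \eqref{f1}, the integrals $\int_0^t|f_j^n|_{L^1}d\sigma$ tend to zero with $t$, uniformly in $n$. The data converge weakly. We may therefore pass to the limit in \eqref{duh}. By uniqueness, the whole sequence converges.
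\end{proof}

\noindent\textbf{Step IV. Conclusion.}
The pathwise solution is an iterated limit of Picard iterates, so it is adapted as asserted in (i). It has the properties in (iii), by \eqref{low}, Proposition \ref{gauss} and Corollary \ref{reg}. Indeed, for continuous data with $v_0>0$ the $f_j$ are bounded, and continuity at $t=0$ follows from (G3). For general data, (G3) and $f_j\in L^1$ give weak continuity at $t=0$. By Proposition \ref{voc}(b), the pair is a solution of \eqref{sys}.

Conversely, let $(u,v)$ be any solution of \eqref{sys}. By Fubini's theorem there is a sequence of times $t_0\downarrow0$ at which $u(t_0),v(t_0)\in L^2$ almost surely. Apply Proposition \ref{voc}(a) at these times. For fixed $(t,x)$ we have $G_j(t,x;t_0,\cdot)\to G_j(t,x;0,\cdot)$ uniformly. Weak continuity and monotone convergence then give \eqref{duh} almost everywhere.

The right sides of \eqref{duh} are thus finite at some point, and the lower bound in (G2) shows that $f_1,f_2$ are integrable up to $t=0$. After a change on a null set, $(u,v)$ is therefore a pathwise solution. Theorem \ref{unique} and weak continuity give (ii). \qed

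\section{Auxiliary Results and Technical Propositions}\label{aux}

In this section $(u,v)$ is any pathwise solution on $[0,T']$ with $v\ge c_0t^b$, where $b\delta<1-\theta$. No constant depends on $T'$. Put
\[
\ep_0=\tfrac12(1-\theta-b\delta)>0,\qquad a=1/(3\Lambda).
\]

\subsection{Bounds on the activator}
The equation of the inhibitor controls $V$ at every scale. Since $\theta<1$, this makes $U$ a small perturbation of the heat operator over short times.

\begin{proposition}\label{gauss}
If $\|f_2\|_{L^1}\le M$, there is $C=C(c_0,M)$ such that, for $0\le\sigma<t\le T'$,
\begin{align}
u(t,x)&\le C\int g_a(t-\sigma,x-y)\,u(\sigma,dy),\label{ub}\\
\int_0^t|f_1(\tau)|_{L^1}d\tau&\le Ct^{\ep_0}u_0(\bO).\label{f1}
\end{align}
\end{proposition}

\begin{proof}
\emph{A bound on $V$.} Let $B_\rho$ be a ball whose radius is at most a fixed large constant. Let $0<t_1<t_2\le T'$ with $t_2-t_1\le\rho^2$. Put $m=c_0t_1^b$ and $F=f_2\wedge n$, and define on $[t_1,t_2]\times\RR^d$
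\[
w(t)=m+\Lambda^{-1}\int_{t_1}^tg_\Lambda(t-\tau)*F(\tau)\,d\tau .
\]
Then $(\partial_t-\nu\Delta)w=cF$ with $\nu=1/(4\Lambda)$. Moreover, $w\le2v$ on $\CO$, and $\int(w(t_2)-m)\,dx\le CM$.

Let $\chi$ be a cut-off function equal to $1$ on $B_\rho$ and supported in $B_{2\rho}$, with $0\le\chi\le1$ and $|\nabla\chi|\le2/\rho$. Following Moser \cite{Mo}, we test with $\chi^2/w$ and obtain
\[
c\int_{t_1}^{t_2}\!\!\int\chi^2\frac Fw\le\int\chi^2\log\frac{w(t_2)}m+\nu\int_{t_1}^{t_2}\!\!\int|\nabla\chi|^2 .
\]
Apply Jensen's inequality and let $n\to\infty$. This gives
\begin{equation}\label{morV}
\int_{t_1}^{t_2}\!\!\int_{B_\rho}V\le C\rho^d\log\Big(e+\frac1{t_1\rho}\Big).
\end{equation}

\emph{A bound on $U$.} Let $J$ be a time interval of length at most $\rho^2$. For $\ell=2^{-i}T$ put $J_\ell=J\cap[\ell,2\ell)$. By \eqref{UV}, H\"older's inequality and \eqref{morV},
\[
\int_{J_\ell}\int_{B_\rho}U\le C\rho^d\,\ell^{-b\delta}(\ell\wedge\rho^2)^{1-\theta}\log\Big(e+\frac1{\ell\rho}\Big)\le C\rho^d(\ell\wedge\rho^2)^{\ep_0}.
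\]
At most three of the sets $J_\ell$ with $\ell\ge\rho^2$ are nonempty. Hence $\int_J\int_{B_\rho}U\le C\rho^{d+2\ep_0}$.

For $\tau\le h$ and $\varrho=|x|+\sqrt\tau$ we have $g_{a/4}(\tau,x)\le C\varrho^{-d}\min\{1,h/\varrho^2\}$. Summing over dyadic values of $\varrho$, we find
\begin{equation}\label{kato}
N(h):=\sup_{t,x}\int_{|t-\tau|<h}\int g_{a/4}(|t-\tau|,x-y)\,U(\tau,y)\,dy\,d\tau\le Ch^{\ep_0}.
\end{equation}

\emph{Perturbation.} We now argue as for parabolic Kato potentials, cf.\ Zhang \cite{Zh}. We have
\begin{equation}\label{3G}
g_{3a}(t_1,x_1)\,g_a(t_2,x_2)\le2^{d/2}g_a(t_1+t_2,x_1+x_2)\big[g_{a/4}(t_1,x_1)+g_{a/4}(t_2,x_2)\big].
\end{equation}
Indeed, put $A_i=|x_i|^2/t_i$. Then $|x_1+x_2|^2/(t_1+t_2)$ is at most $A_1+A_2$, which settles the case $t_1\le t_2$. If $t_2\le t_1$, it is at most $3A_1+\frac34A_2$, which settles the other case.

On the time interval $(\sigma,(\sigma+h)\wedge T']$ define
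\[
Kz(t)=\int_\sigma^tG_1(t,\tau)(Uz)(\tau)\,d\tau,
\]
and let $z_0$ be the integral in \eqref{ub}. By (G2) and \eqref{3G}, $Kz_0\le CN(h)z_0$. Also $\|UKz\|_{L^1}\le CN(h)\|Uz\|_{L^1}$. Fix $h$ such that $CN(h)\le\frac12$.

Iterating $u\le\Lambda z_0+Ku$ gives $u\le2\Lambda z_0+K^nu$. Since $Uu=f_1\in L^1$, we have $\|UK^nu\|_{L^1}\to0$. Thus $Uu\le2\Lambda Uz_0$ almost everywhere, and then $u\le\Lambda z_0+2\Lambda Kz_0\le2\Lambda z_0$ everywhere. This is \eqref{ub} for $t-\sigma\le h$. The general case follows from the semigroup property of Gaussians. Finally, \eqref{ub} with $\sigma=0$ and \eqref{kato} give \eqref{f1}.
\end{proof}

\begin{corollary}\label{reg}
Let $\|f_2\|_{L^1}\le M$ and $t_0>0$. Then $u$ and $v$ are bounded and continuous on $[t_0,T']\times\bO$. The bound and the modulus of continuity depend only on $G_1,G_2,c_0,M,t_0$ and the masses of the data.
\end{corollary}

\begin{proof}
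By \eqref{ub}, $u\le Ct^{-d/2}$. So $f_1,f_2$ are bounded for $t\ge t_0/2$. Restart \eqref{duh} at $t_0/2$ and use \eqref{mass}. The kernels are uniformly continuous on $\{t-\sigma\ge\ep\}$, and the times $\sigma>t-\ep$ contribute $O(\ep)$.
\end{proof}

\subsection{Bounds on the inhibitor}

\begin{proposition}\label{apriori}
Suppose that $\int_0^{t_0}|f_2|_{L^1}dt\le M$ for some $t_0\in(0,T']$. Then $\int_0^{T'}|f_2|_{L^1}dt\le C$, where $C$ depends only on $c_0,M,t_0$ and the masses of the data.
\end{proposition}

\begin{proof}
Proposition \ref{gauss} on $[0,t_0]$ gives $u(t_0)\le C_0$. Choose $\psi\in C_c^\infty(\RR^d)$ with $\psi\ge C_01_\CO$. On $(t_0,T']\times\RR^d$ define the envelopes
\begin{align*}
\bar u(t)&=\Lambda g_{1/\Lambda}(t-t_0)*\psi+\Lambda\int_{t_0}^tg_{1/\Lambda}(t-\sigma)*f_1(\sigma)\,d\sigma,\\
\underline v(t)&=c_0t_0^b+\Lambda^{-1}\int_{t_0}^tg_\Lambda(t-\sigma)*f_2(\sigma)\,d\sigma .
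\end{align*}
By (G2), $u\le\bar u$ and $\underline v\le2v$ on $\CO$. Recall that $f_1=Uu$ and $f_2=Vv$. With $\nu_1=\Lambda/4$ and $\nu_2=1/(4\Lambda)$ it follows that
\[
(\partial_t-\nu_1\Delta)\bar u\le C_1U\bar u,\qquad(\partial_t-\nu_2\Delta)\underline v\ge c_1V\underline v .
\]
By Corollary \ref{reg} the sources are bounded. They have compact support, so both envelopes are strong solutions of their heat equations, and $\bar u$ has Gaussian decay. This justifies the next computation.

Let $m=2(r\vee1)$ and $n=2\nu_1\nu_2/(\nu_1+\nu_2)^2\le\frac12$. Put $\Phi=\bar u^m\underline v^{-n}$, $X=\nabla\bar u/\bar u$ and $Z=\nabla\underline v/\underline v$. Then
\begin{align*}
\frac d{dt}\int\Phi\le{}&-\int\Phi\Big[\nu_1m(m-1)|X|^2-(\nu_1+\nu_2)mn\,X\cdot Z+\nu_2n(n+1)|Z|^2\Big]\\
&+\int\Phi\,\big(mC_1U-nc_1V\big).
\end{align*}
The quadratic form is nonnegative by the choice of $n$. For $t\ge t_0$, \eqref{UV} gives $U\le CV^\theta$. As in \cite{SS}, Young's inequality then gives $mC_1U-nc_1V\le C$. By Gronwall's lemma, $\int_\CO u^mv^{-n}\le C$. Consequently
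\[
|f_2(t)|_{L^1}\le C\int_\CO(1+u^{m/2})\le C\int_\CO(1+u^mv^{-n}+v^n)\le C\big(1+|v(t)|_{L^1}\big).
\]
Now use \eqref{mass} and Gronwall's lemma once more.
\end{proof}

\section{Pathwise Uniqueness in Every Dimension}\label{uniq}

\begin{theorem}\label{unique}
Assume \textup{(G1)--(G3)} and Hypotheses \ref{Hexp} and \ref{Hinit}(i). Then there is at most one pathwise solution.
\end{theorem}

The reaction terms are not Lipschitz near $t=0$, so we shall compare ratios of solutions. This requires a pointwise bound.

\begin{lemma}\label{point}
For every pathwise solution and every $\ep>0$ we have $V(t,x)\le Ct^{-1-\ep}$. Consequently $t\mapsto|U(t)|_{L^\infty}$ is integrable.
\end{lemma}

\begin{proof}
By Corollary \ref{reg}, we need only consider small $t$. If $u(t,x)^r\le t^{b(s+1)}$, then $V(t,x)\le C$ by \eqref{low}. Suppose the contrary, and put
\[
S(\rho)=\sup\big\{u(\tau,y):\ \max\{t/2,\,t-\rho^2\}\le\tau\le t,\ |y-x|\le\rho\big\}.
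\]
Then $u(t,x)\le S(\rho)\le Ct^{-d/2}$. So any two values of $S$ have ratio at most $t^{-N}$, for a fixed $N$.

Let $k=4N/\ep$. Choose $\rho$ maximizing $\rho^{-k}S(\rho)$ among the numbers $2^it^{(1+\ep)/2}$, $i\ge0$. Then
\[
t^{1+\ep}\le\rho^2\le t^{1+\ep/2}\le t/6,\qquad S(\lambda\rho)\le(2\lambda)^kS(\rho)\quad(\lambda\ge1).
\]
Let $\sigma\in[t-3\rho^2,t-2\rho^2]$. By \eqref{ub} and the last inequality,
\[
S(\rho)\le C\rho^{-d}\int_\CO e^{-c|x-y|^2/\rho^2}u(\sigma,y)\,dy,\qquad
u(\sigma,y)\le\big(4+2|x-y|/\rho\big)^kS(\rho).
\]
For a large constant $\lambda$, the points with $|x-y|>\lambda\rho$ or $u(\sigma,y)<S(\rho)/\lambda$ contribute at most $S(\rho)/2$ to the right side of the first inequality. Hence the set $\Sigma_\sigma$ of the remaining points has measure at least $c\rho^d$.

By (G2), $v(t,x)\ge c\rho^{-d}\int_{\Sigma_\sigma}v(\sigma,y)\,dy$. So $v(\sigma,\cdot)\le Cv(t,x)$ on at least half of $\Sigma_\sigma$. Using (G2) again,
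\[
v(t,x)\ge c\rho^{-d}\int_{t-3\rho^2}^{t-2\rho^2}\int_{\Sigma_\sigma}f_2\,dy\,d\sigma\ge c\rho^2\,u(t,x)^rv(t,x)^{-s}.
\]
Thus $V(t,x)\le C\rho^{-2}\le Ct^{-1-\ep}$. By \eqref{UV}, $U\le Ct^{-\theta(1+\ep)-b\delta}$, which is integrable for small $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $(u,v)$ and $(\tilde u,\tilde v)$ be two pathwise solutions. If $u_0=0$, then $u=\tilde u=0$ by \eqref{ub}, and hence $v=\tilde v$. So assume $u_0\ne0$. Put
\[
w=G_1(\cdot,0)u_0>0,\qquad k(t)=|U(t)|_{L^\infty}+|\tilde U(t)|_{L^\infty}.
\]
By Lemma \ref{point}, $k$ is integrable.

\medskip\noindent\textbf{Step I. The activators are comparable.}
Let $K$ be the operator from the proof of Proposition \ref{gauss}, with $\sigma=0$, on the whole time interval. Since $G_1(t,\tau)w(\tau)=w(t)$, we have $K^nw\le w(\int k)^n/n!$. Similarly $|K^nu(t)|_{L^1}\le C(C\int k)^n/n!$, which tends to zero. Iterating $u=w+Ku$, we get $w\le u\le Cw$, and likewise for $\tilde u$. Hence
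\[
\varrho(t)=\sup_{(0,t]\times\bO}\frac{|u-\tilde u|}{w}
\]
is bounded, and $u\le(1+\varrho(t))\tilde u$ on $(0,t]$.

\medskip\noindent\textbf{Step II. The inhibitors are comparable.}
Fix $t$, and put $\lambda=(1+\varrho(t))^r$ and $z=v-\lambda\tilde v$. Let $0<t_0<t$. On $[t_0,t]$ the source of $z$ satisfies
\[
F:=f_2-\lambda\tilde f_2\le\kappa_2\lambda\tilde u^r\big(v^{-s}-(\lambda\tilde v)^{-s}\big)=-hz,
\]
where $h$ is a function with $0\le h\le N$ for some constant $N$. In particular $F+Nz\le Nz_+$.

By (G1), $y(\tau)=e^{N(\tau-t_0)}z(\tau)$ satisfies the Duhamel formula with source $e^{N(\tau-t_0)}(F+Nz)$. Therefore
\[
y_+(\tau)\le G_2(\tau,t_0)z_+(t_0)+N\int_{t_0}^\tau G_2(\tau,\sigma)y_+(\sigma)\,d\sigma .
\]
Iteration gives $z_+(\tau)\le G_2(\tau,t_0)z_+(t_0)$. Since $\lambda\ge1$, we have $|z_+(t_0)|_{L^1}\le C\int_0^{t_0}|f_2|_{L^1}d\sigma$, which tends to zero with $t_0$. Hence $v\le\lambda\tilde v$ on $(0,t]$. By symmetry, $\tilde v\le\lambda v$.

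\medskip\noindent\textbf{Step III. Conclusion.}
The first two steps give $|\log(f_1/\tilde f_1)|\le(p+qr)\varrho$. Thus $|f_1-\tilde f_1|\le Ck\varrho w$. By \eqref{duh} and (G1), $\varrho(t)\le C\int_0^tk\varrho\,d\tau$. So $\varrho=0$ and $u=\tilde u$. Step II now gives $v=\tilde v$.
\end{proof}

\section{Sharpness of the Hypotheses}\label{sharp}

\subsection{The data and the noise}
If $s=0$, Hypothesis \ref{Hinit}(ii) is necessary for a solution to exist. Indeed, Step IV of Section \ref{proof} shows that any solution has $u^r\in L^1((0,T)\times\CO)$ and $u(t)\ge cP_{ct}u_0$. For $r<1$ the condition is automatic. In particular, the space $H^{-1}$ in Corollary \ref{classical} cannot be enlarged. We make no such claim about the condition on $v_0$.

Now let $\phi_k=(1+\lambda_k)^{-\gamma/2}e_k$. For $u_0=0$, $v_0=1$, $D_2=1$ and $\mu_2=0$, the system reduces to $dv=\Delta v\,dt+v\,dW$. Its first two chaos terms are
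\[
X_1(t)=\sum_k\phi_k\int_0^te^{-\lambda_k(t-\tau)}dB_k,\qquad X_2(t)=\int_0^tP_{t-\tau}(X_1\,dW).
\]
By the It\^o isometry, for fixed $t>0$,
\[
\EE|X_1(t)|_{L^2}^2\asymp\sum_k(1+\lambda_k)^{-\gamma-1},\qquad
\EE\la X_2(t),1\ra^2\asymp\sum_k(1+\lambda_k)^{-2\gamma-1}.
\]
By Weyl's law, both sums are finite exactly when $\gamma>\gamma_*$. So for $\gamma\le\gamma_*$ even this linear equation has no square integrable solution. These thresholds correspond to those of Dalang \cite{Da} and of Hu, Huang, L\^e, Nualart and Tindel \cite{HHLNT} on the whole space. For $\gamma\le d/2$ the Stratonovich correction has infinite integral.

\subsection{The exponents}

\begin{proof}[Proof of Theorem \ref{blow}]
Put $Z_j(t)=\exp(\sigma_jB^j(t)-(\mu_j+\sigma_j^2/2)t)$. The pair $(u/Z_1,v/Z_2)$, which we again call $(u,v)$, solves \eqref{det} with $\mu_j=0$ and with $\kappa_j$ replaced by $\kappa_jk_j(t)$. Here $k_1=Z_1^{p-1}Z_2^{-q}$ and $k_2=Z_1^rZ_2^{-s-1}$. For small $T_0<T$, the event that $\frac12\le k_1,k_2\le2$ on $[0,T_0]$ has positive probability. We work on this event.

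In case (i) there is $\lambda\in(0,\frac{p-1}q)$ with $r-\lambda(s+1)<p-1-\lambda q$, because this inequality holds at one end of the interval. In case (ii), choose $\lambda\in(4\kappa_2/\kappa_1,\,r/q)$. Take $v_0=1$ and a large constant $u_0$. Whenever $v=u^\lambda$, we then have $(\log v-\lambda\log u)'<0$. So $v\le u^\lambda$ persists, and $u'\ge\frac12\kappa_1u^{p-\lambda q}$. As $p-\lambda q>1$, the solution blows up before $T_0$ if $u_0$ is large.

In case (iii), take a constant $v_0$ and let $u_0$ depend on one coordinate only. Rescaling $x,t,u,v$, we arrive at the Neumann problem on $(0,1)$ for
\begin{equation}\label{crit}
u_t=u_{xx}+k_1u^{r+1}v^{-q},\qquad v_t=Dv_{xx}+\ep k_2u^rv^{-s},\qquad v(0)=1 .
\end{equation}
Here $D=D_2/D_1$ and $\ep=(\kappa_2/\kappa_1)v_0^{q-s-1}$. Since $q>s+1$, we can make $\ep$ as small as we wish. The next proposition completes the proof.
\end{proof}

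\begin{proposition}\label{front}
Let $r<s+3$. There is $D_0=D_0(r)>0$ with the following property. Let $0<D\le D_0$, and let $T_0$ and then $\ep$ be sufficiently small. Let $u_0$ be smooth and positive, with $u_0\le1$ on $[0,\frac12]$ and with $\int_0^1u_0$ sufficiently large. Then, for all continuous $k_1,k_2$ with values in $[\frac12,2]$, problem \eqref{crit} has no bounded solution on $[0,T_0]$.
\end{proposition}

A bounded solution would have to touch a barrier which closes in on $x=0$ faster than diffusion. We show that the inhibitor has not yet reached the touching point, and that the activator then blows up there.

\begin{proof}
Suppose that there is a bounded solution. Extend it to an even, $2$-periodic solution on $\RR$. Note that $v\ge1$, and write $f=\ep k_2u^rv^{-s}$. We use a large number $L=L(r,q)$, fixed in Step V. The time $T_0$ is small depending on $L$ and $r$, and $\ep\le1$ is chosen last. No constant depends on $\ep$ or on the solution.

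\medskip\noindent\textbf{Step I. The touching point.}
Let $\eta=2^{-r-8}$. The function
\[
\Theta(T_1)=\max\big\{\tau^{4/3}u(T_1-\tau,x)^r:\ 0\le\tau\le T_1,\ |x|\le\tau^{1/3}\big\}
\]
is continuous on $[0,T_0]$, and $\Theta(0)=0$. If $\int u_0$ is large, then $u(T_0/2,0)$ is large, so $\Theta(T_0)>\eta$. Fix $T_1$ with $\Theta(T_1)=\eta$. For $t<T_1$ put
\[
\tau=T_1-t,\qquad R=\tau^{1/3},\qquad\rho=\tau^{2/3},\qquad\zeta=(x^2-R^2)/\tau .
\]
Then
\begin{equation}\label{touch}
u\le(\eta\rho^{-2})^{1/r}\quad\text{on }\{\zeta\le0\},
\end{equation}
with equality at a point $(t_1,x_1)$ of this set, where $x_1\ge0$.

Let $0<\nu\le1$ and $0<\lambda\le1/(16\nu)$. If $T_0$ is small, depending on $\lambda$ and $r$, then
\begin{equation}\label{barrier}
(\partial_t-\nu\partial_x^2)e^{\lambda\zeta}\ge\lambda e^{\lambda\zeta}\Big[\frac{3x^2}{4\tau^2}-\frac1{3\rho^2}-\frac2\tau\Big]\ge\frac\lambda{7\rho^2}e^{\lambda\zeta}-\rho^{2/r}.
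\end{equation}
Indeed, the bracket is at least $\rho^{-2}/7$ if $x^2\ge\frac23R^2$. Otherwise $\zeta\le-\frac13\tau^{-1/3}$, and $e^{\lambda\zeta}$ is smaller than any power of $\tau$.

So $E=(\eta\rho^{-2})^{1/r}e^{\zeta/16}$ satisfies $E_t-E_{xx}\ge\rho^{-2}E/112-1$. On $\{\zeta\le0\}$ we have $2(E+2)^{r+1}\le\rho^{-2}E/112+4^{r+1}$. Hence $E+1+(1+4^{r+1})t$ is a supersolution of $w_t=w_{xx}+2w^{r+1}$ there. By \eqref{touch} and the comparison principle,
\begin{equation}\label{ahead}
u\le E+2\quad\text{on }\{\zeta\le0\}.
\end{equation}
In particular $-1\le\zeta(t_1,x_1)\le0$. Also $t_1>0$, since $u_0\le1$ near the origin.

\medskip\noindent\textbf{Step II. The activator outside the barrier.}
To a point $(t,x)$ we attach the cell $Q=\{|t'-t|\le\rho^2,\ |x'-x|\le\rho\}$. Let $Q'$ be the concentric cell with sides twice as long. We have
\begin{equation}\label{dz}
\rho\,\zeta_x=2x/R,\qquad\rho^2\zeta_t=x^2/R^2-\tfrac13,\qquad x^2/R^2=1+\tau^{1/3}\zeta .
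\end{equation}
So on such cells $\zeta$ differs from its central value by at most $C+|\zeta(t,x)|/2$.

Extend $u$ by zero to negative times. It remains a supersolution of the heat equation. We claim that, for $0<m<3$ and an absolute constant $C_0$,
\begin{equation}\label{behind}
\big(\avg_{Q'}u^m\big)^{1/m}\le C_m\rho^{-2/r}e^{C_0\zeta_+},
\end{equation}
and that the same bound holds for the mean of $u$ over each time slice of $Q'$.

Put $t'=t+3\rho^2$ and $I=\inf_{|y-x|\le\rho}u(t',y)$. The weak Harnack inequality \cite{Tr}, which in one dimension holds for exponents $m<3$, bounds the left side of \eqref{behind} by $C_mI$. The heat kernel bounds the means over time slices by $CI$. It remains to estimate $I$. Let $\tau',\zeta'$ be the values at $(t',x)$, so that $\zeta'\le C(1+\zeta_+)$. If $\zeta'\le0$, use \eqref{touch}.

If $\zeta'>0$, assume $x>0$ and put $h=\min\{\tau'/2,\ \rho^2(1+\zeta')\}\ge\rho^2$ and $x''=(\tau'-h)^{1/3}$. Then
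\[
x-\tau'^{1/3}\le\min\{\rho\zeta',\sqrt{\tau'\zeta'}\},\qquad\tau'^{1/3}-x''\le Ch/\rho .
\]
So $|y-x''|^2\le Ch(1+\zeta')$ for $|y-x|\le\rho$. The heat kernel now gives $u(t'+h,x'')\ge ce^{-C\zeta'}I$. Since $\zeta(t'+h,x'')=0$, the claim follows from \eqref{touch}.

\medskip\noindent\textbf{Step III. The production of inhibitor in a cell.}
Since $r<s+3$, we can choose $a\in(0,1)$ and $n>0$ with
\[
m:=r-\frac{as}{1+n}\in(0,3).
\]
Put $\vartheta=s/(s+1+n)<1$. Take a cell $Q\subset\{t\ge0\}$. Rescale space by $\rho$, time by $\rho^2$ and $u$ by $\rho^{-2/r}$, which leaves the equations in \eqref{crit} invariant. Let $\Phi=u^a(N-v^{-n})$ with $N\ge2$, and let $X=u_x/u$ and $Z=v_x/v$. Then $\Phi_u\ge0$. For $N$ large, depending on $a,n,D$,
\begin{align*}
&-\Phi_{uu}u_x^2-(1+D)\Phi_{uv}u_xv_x-D\Phi_{vv}v_x^2\\
&\qquad=u^a\big[a(1-a)(N-v^{-n})X^2-(1+D)an\,v^{-n}XZ+Dn(n+1)v^{-n}Z^2\big]\\
&\qquad\ge cu^a(X^2+v^{-n}Z^2).
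\end{align*}
Let $\chi$ be a cut-off function supported in $Q'$ and equal to $1$ on $Q$. We integrate by parts and absorb the terms containing $\chi_x$. This gives
\[
\frac d{dt}\int\chi^2\Phi\ge n\int\chi^2u^av^{-n-1}f-C\int1_{Q'}u^a .
\]
Integrate over positive times. The final value vanishes and the initial value is nonnegative, so
\[
\ep\iint_Qu^{r+a}v^{-s-1-n}\le C\iint_{Q'}u^a .
\]
Now $u^rv^{-s}=(u^{r+a}v^{-s-1-n})^\vartheta(u^m)^{1-\vartheta}$ and $a\vartheta+m(1-\vartheta)\le r$. By H\"older's inequality and \eqref{behind}, in the original variables,
\[
\avg_Qf\le C\ep^{1-\vartheta}\rho^{-2}e^{C_0r\zeta_+}.
\]
If $Q\subset\{\zeta\le0\}$, we use \eqref{ahead} instead, which gives $f\le C\ep(1+\rho^{-2}e^{r\zeta/16})$. Taking the variation of $\zeta$ on $Q$ into account, we obtain for every cell
\begin{equation}\label{cell}
\avg_Qf\le C\ep^{1-\vartheta}\inf_QF,\qquad F:=1+\rho^{-2}\big(e^{\lambda'\zeta}+e^{\lambda''\zeta}\big).
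\end{equation}
Here $0<\lambda'<\lambda''$ depend only on $r$. We set $D_0=\min\{\frac12,\frac1{32\lambda''}\}$.

\medskip\noindent\textbf{Step IV. The inhibitor near the touching point.}
Let $\rho_1=\rho(t_1)$, $t_2=t_1+L^2\rho_1^2$ and $t_3=t_1+2L^2\rho_1^2<T_1$. For $t\in[t_1,t_2]$, Duhamel's formula gives
\begin{align*}
\avg_{|x-x_1|\le L\rho_1}\big(v(t,x)-1\big)&\le C\int g_{1/(4D)}(t_3-t,x_1-x)\big(v(t,x)-1\big)dx\\
&\le C\int_0^{t_2}\!\!\int g_{1/(4D)}(t_3-\sigma,x_1-y)f\,dy\,d\sigma .
\end{align*}
Cover $[0,t_2]\times\RR$ by cells in $\{t\ge0\}$ with bounded overlap. On each of them $\rho^2\le(t_3-\sigma)/10$. This holds because $L$ is large if $T_1-\sigma\le2(T_1-t_1)$, and because $T_0$ is small otherwise. Hence $\sup g_{1/(4D)}\le C\inf g_{1/(8D)}$ on each cell. By \eqref{cell}, the last integral is at most
\[
C\ep^{1-\vartheta}\int_0^{t_3}\!\!\int g_{1/(8D)}(t_3-\sigma,x_1-y)F\,dy\,d\sigma .
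\]
By \eqref{barrier} with $\nu=2D$, the nonnegative function $\Psi=C(e^{\lambda'\zeta}+e^{\lambda''\zeta}+t)$ satisfies $\Psi_t-2D\Psi_{xx}\ge F$ for a suitable $C$. It therefore dominates the Duhamel integral of $F$. By \eqref{dz}, $\Psi(t_3,x_1)\le C_L$. We conclude that
\begin{equation}\label{fuel}
\avg_{|x-x_1|\le L\rho_1}\big(v(t,x)-1\big)\le C_L\ep^{1-\vartheta},\qquad t_1\le t\le t_2 .
\end{equation}

\medskip\noindent\textbf{Step V. The contradiction.}
Put $\hat u(t,x)=\rho_1^{2/r}u(t_1+\rho_1^2t,x_1+\rho_1x)$, and define $\hat v$ in the same way without the prefactor. Then $\hat u(0,0)=\eta^{1/r}$. By \eqref{dz}, in the new variables
\[
\zeta=\zeta(t_1,x_1)+2x+\tfrac23t+o(1)\qquad(T_0\to0),
\]
uniformly on bounded sets.

Consider the rectangle $[-6L,0]\times[-L,L]$, cut off at the initial time if necessary. By \eqref{ahead} and the bound on $u_0$, we have $\hat u\le2e^{-L/16}$ on its bottom and on the side $x=-L$. The function $y(t)=(2/\eta-2rt)^{-1/r}$ solves $y'=2y^{r+1}$. It satisfies $y(0)<\hat u(0,0)$ and $y\ge cL^{-1/r}$ on $[-6L,0]$. For large $L$ it exceeds $\hat u$ on those two parts of the boundary. By the maximum principle, the component of $\{\hat u>y\}$ in the rectangle which contains $(0,0)$ must reach the side $x=L$.

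So there is a simple arc in $[-6L,0]\times[0,L]$, joining $x=0$ to $x=L$, on which $\hat u\ge cL^{-1/r}$. In the part of the strip $0<x<L$ which lies later than this arc, compare $\hat u$ with $cL^{-1/r}e^{-\pi^2(t+6L)/L^2}\sin(\pi x/L)$. The minimum principle gives
\[
\hat u(0,x)\ge c'L^{-1/r}\sin(\pi x/L),\qquad0\le x\le L .
\]

We finish with Kaplan's eigenfunction argument \cite{Ka}. Let $\mathfrak m$ be the probability measure on $[0,L]$ proportional to $\sin(\pi x/L)\,dx$. For $0\le t\le L^2$ put
\[
Y(t)=\int\hat u\,d\mathfrak m,\qquad Y^*(t)=\int_{\{\hat v>2\}}\hat u\,d\mathfrak m .
\]
Then $Y(0)\ge2Y_0$, where $Y_0=c''L^{-1/r}$ and $c''$ depends only on $r$. Step II gives $Y\le C_L$. By \eqref{behind} with $m=2$, \eqref{fuel} and the Cauchy--Schwarz inequality, $\int_0^{L^2}Y^*dt\le C_L\ep^{(1-\vartheta)/2}$. By Jensen's inequality,
\[
Y'\ge-\frac{\pi^2}{L^2}Y+2^{-q-1}(Y-Y^*)^{r+1}\ge-\frac{\pi^2}{L^2}Y+2^{-q-1}Y^{r+1}-C_LY^* .
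\]
Since $Y_0^r$ is a fixed multiple of $1/L$, we can fix $L$ so large that
\[
\pi^2L^{-2}\le2^{-q-2}Y_0^r,\qquad2^{q+2}/(rY_0^r)<L^2 .
\]
Then take $\ep$ so small that $C_L\int_0^{L^2}Y^*dt<Y_0$. As long as $Y\ge Y_0$, we have
\[
Y(t)>Y_0+2^{-q-2}\int_0^tY^{r+1}d\sigma .
\]
So this inequality persists, and $Y$ becomes infinite before time $L^2$. This contradicts $Y\le C_L$.
\end{proof}

\appendix

\section{The Random Green Function}\label{appA}

We prove Proposition \ref{green} and drop the index $j$. Write $z=(t,x;\sigma,y)$ and $h=t-\sigma$. For times $\sigma=t_0<\dots<t_{n+1}=t$ put $\tau_i=t_{i+1}-t_i$ and
\[
F(w_1,\dots,w_n)=\prod_{i=0}^nH_{\tau_i}(w_{i+1},w_i),\qquad w_0=y,\quad w_{n+1}=x .
\]
Let $I_0(z)=H_h(x,y)$, and let $I_n(z)$ be the $n$-fold iterated It\^o integral of $F$ with respect to $W$. Then
\[
\EE I_n(z)^2=\int_{t_1<\dots<t_n}[F]^2\,dt_1\cdots dt_n,\qquad
[F]^2:=\sum_{k_1,\dots,k_n}\la F,\phi_{k_1}\otimes\dots\otimes\phi_{k_n}\ra^2 .
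\]
We define $G=I_0+R$, where $R=\sum_{n\ge1}I_n$.

\medskip\noindent\textbf{Step I. Moments.}
Let $a$ be as in \eqref{H1} and \eqref{H2}, and put $g=g_a(h,x-y)$. By \eqref{H1}, $F$ is at most $C^{n+1}g$ times the joint density, at the times $t_i$, of a Brownian bridge $\xi$ from $y$ to $x$.

For noise of type (a), let $\xi'$ be an independent copy of $\xi$. Given the past up to $t_{i-1}$, the difference $\xi_{t_i}-\xi'_{t_i}$ is Gaussian, with variance $c\,\tau_{i-1}(t-t_i)/(t-t_{i-1})$ in each coordinate. The product of these variances is $c^n\tau_0\cdots\tau_n/h$. Since $\beta<d$, successive conditioning gives
\begin{equation}\label{Fa}
[F]^2\le C^{n+1}g^2\,\EE\prod_{i=1}^n|\xi_{t_i}-\xi'_{t_i}|^{-\beta}\le C^{n+1}g^2h^{\beta/2}\prod_{i=0}^n\tau_i^{-\beta/2}.
\end{equation}

For noise of type (b), put $\beta=1$. A Gaussian integration bounds $|F|^2_{L^2}$ by the right side of \eqref{Fa}. The kernel $H$ is now given by reflections. So a derivative in either spatial variable costs a factor $t^{-1/2}$ in the upper bounds \eqref{H1} and \eqref{H2}, after decreasing $a$. H\"older's inequality in the eigenbasis gives
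\[
[F]\le C^n|F|_{L^2}^{1-\alpha}|F|^\alpha_{(H^1)^{\otimes n}} .
\]
The last norm involves at most one derivative in each $w_i$. Hence the final bound in \eqref{Fa} holds with the additional factor $\prod_{i=1}^n(\tau_{i-1}^{-\alpha}+\tau_i^{-\alpha})$.

Put $\alpha=0$ in case (a), and let
\[
\kappa=1-\tfrac\beta2-\alpha>0,\qquad a^*=\tfrac\beta2+2\alpha<1 .
\]
In both cases, $[F]^2$ is bounded by a sum of at most $2^n$ terms $C^{n+1}g^2h^{\beta/2}\prod\tau_i^{-a_i}$, with $0\le a_i\le a^*$ and $\sum a_i=\frac\beta2+n(1-\kappa)$. Dirichlet's integral formula yields
\begin{equation}\label{In}
\EE I_n(z)^2\le C^{n+1}(n!)^{-\kappa}h^{n\kappa}g^2 .
\end{equation}
By hypercontractivity, $|I_n|_{L^m(\Omega)}\le(m-1)^{n/2}|I_n|_{L^2(\Omega)}$ for $m\ge2$. So the series converges, and
\begin{equation}\label{Rm}
|R(z)|_{L^m(\Omega)}\le C_mh^{\kappa/2}g .
\end{equation}

\medskip\noindent\textbf{Step II. Increments.}
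Let $z'=(t',x';\sigma,y)$, where $t'\ge t$ and $\varrho=|x-x'|+(t'-t)^{1/2}\le\sqrt h$. Decrease $\ep$ in \eqref{H2} so that $a^*+2\ep<1$. Only the last factor of $F$ changes. Where $t-t_n\ge\varrho^2$, we use \eqref{H2}. Elsewhere the last time step of either kernel is at most $2\varrho^2$. There we estimate the two kernels separately and insert the factor $(2\varrho^2/\tau_n)^\ep\ge1$.

In each case $a_n$ increases by $2\ep$ and a factor $\varrho^{4\ep}$ appears in the squared norm. Step I therefore gives
\begin{equation}\label{Rinc}
|R(z)-R(z')|_{L^m(\Omega)}\le C_m(\varrho^2/h)^\ep h^{\kappa/2}(g+g'),
\end{equation}
where $g'$ is the Gaussian belonging to $z'$. Since $F$ is symmetric under time reversal, the same estimate holds for increments in $(\sigma,y)$. By Kolmogorov's theorem, $R$ has a continuous version.

\medskip\noindent\textbf{Step III. The upper bound.}
Cover $\{2^{-k}T\le h\le2^{1-k}T\}$ by $O(2^{k(d+1)})$ cells, of side $c2^{-k}$ in the time variables and $c2^{-k/2}$ in the space variables. There is $a'>0$ such that $\sup g_a\le C\inf g_{a'}$ on every cell. After rescaling a cell to unit size, \eqref{Rm}, \eqref{Rinc} and Kolmogorov's theorem give
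\[
\EE\sup_{\rm cell}\big(|R|/g_{a'}\big)^m\le C_m2^{-km\kappa/2}
\]
for large $m$. Let $\Xi=\sup_z|R(z)|/(h^{\kappa/4}g_{a'}(h,x-y))$. Then
\[
\EE\,\Xi^m\le C_m\sum_k2^{k(d+1)-km\kappa/4},
\]
which is finite for large $m$. So, almost surely, $\Xi<\infty$ and
\begin{equation}\label{close}
|G(z)-H_h(x,y)|\le\Xi\,h^{\kappa/4}g_{a'}(h,x-y)\quad\text{for all }z .
\end{equation}
This proves (G3) and the upper bound in (G2).

\medskip\noindent\textbf{Step IV. The lower bound.}
Splitting the time simplex at $\tau$ gives $I_n(t,\sigma)=\sum_{k=0}^nI_{n-k}(t,\tau)I_k(\tau,\sigma)$, as a composition of kernels. The two factors are independent, so \eqref{In} allows us to sum over $n$. This proves (G1) for fixed arguments, and by continuity for all arguments at once.

Next, $G\ge0$. Let $\xi$ now be a measurable process, independent of $W$, with finite-dimensional densities $F/H_h(x,y)$. Expanding the stochastic exponential into iterated integrals shows that
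\[
\EE\big[G(z)\,\big|\,B_1,\dots,B_N\big]=H_h(x,y)\,\EE_\xi\exp\sum_{k\le N}\Big(\int_\sigma^t\phi_k(\xi_\tau)\,dB_k-\frac12\int_\sigma^t\phi_k(\xi_\tau)^2d\tau\Big).
\]
The right side is nonnegative. Let $N\to\infty$ and use the continuity of $G$.

By \eqref{H1} and \eqref{close}, there is a random $h_0>0$ such that $G\ge ch^{-d/2}$ whenever $|x-y|^2\le h\le h_0$. We conclude by the usual chaining argument \cite{FS}. In a bounded Lipschitz domain, $x$ and $y$ are joined by a curve of length at most $C|x-y|$. Moreover $|B(w,\rho)\cap\CO|\ge c\rho^d$ for $w\in\bO$ and $\rho\le\sqrt T$. Take $n=\lceil T/h_0+C'|x-y|^2/h\rceil$ equal time steps, with $C'$ large. In (G1), restrict the intermediate points to balls of radius $\frac13\sqrt{h/n}$ around equally spaced points of the curve. This gives $G(z)\ge c^nh^{-d/2}$, which is the lower bound in (G2). \qed

\section{Variation of Constants}

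We prove Proposition \ref{voc}, again without the index $j$. With $a^*<1$ as in Appendix \ref{appA},
\begin{equation}\label{HS}
\sum_k|e^{tL}(\psi\phi_k)|_E^2\le Ct^{-a^*}|\psi|_E^2 .
\end{equation}
In case (a), the left side equals $\iint\Gamma(x,y)H_{2t}(x,y)\psi(x)\psi(y)\,dx\,dy$, and Schur's test applies. In case (b), it is at most $C\sum_i(1+\lambda_i)^\alpha e^{-2Dt\lambda_i}|\psi e_i|_{H^\alpha}^2$. Interpolation between $L^2$ and $H^1$ gives $|\psi e_i|^2_{H^\alpha}\le C(1+\lambda_i)^\alpha|\psi|^2_{H^\alpha}$, and \eqref{HS} follows.

Let $SX(t)=\int_{t_0}^te^{(t-\tau)L}(X\,dW)$. By the usual equivalence of weak and mild solutions \cite[Chapter 6]{DZ}, \eqref{weak} amounts to
\begin{equation}\label{mild}
X=\Psi+SX,\qquad\Psi(t)=e^{(t-t_0)L}X_0+\int_{t_0}^te^{(t-\tau)L}f(\tau)\,d\tau .
\end{equation}
For $f\in L^1$, one obtains \eqref{mild} by testing with the eigenfunctions of $L$, which are continuous on $\bO$.

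By \eqref{HS}, $S$ is a strict contraction on the progressively measurable elements of $L^2(\Omega\times(t_0,T);E)$, in an exponentially weighted norm. The same estimate holds up to any stopping time. By localization, the equation $X=\Psi+SX$ therefore has exactly one solution with paths in $L^2(t_0,T;E)$ whenever $\Psi$ is progressively measurable with such paths. Moreover, $\Psi\mapsto X$ is continuous for convergence in probability. If $f$ is almost surely bounded, then $\Psi$ has such paths.

Suppose first that $X_0$ and $f$ are deterministic and bounded. Then
\[
S^n\Psi(t)=I_n(t,t_0)X_0+\int_{t_0}^tI_n(t,\sigma)f(\sigma)\,d\sigma,
\]
so $X=\sum_nS^n\Psi=Y$. Multiplying $X_0$ by a bounded $\mathcal F_{t_0}$-measurable variable multiplies its contributions to $X$ and to $Y$ by that variable. The same holds for a source supported in $(t_1,T]$ and a bounded $\mathcal F_{t_1}$-measurable variable. Hence $X=Y$ for simple $X_0$ and $f$. Both sides depend continuously in probability on $(X_0,f)\in L^2(\CO)\times L^2((t_0,T)\times\CO)$, the second by (G2). So $X=Y$ whenever $f$ is almost surely bounded. This proves (b).

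In the situation of (a), $\Psi=X-SX$ has paths in $L^2(t_0,T;E)$. Let $\Psi_n$ and $X_n=Y_n$ correspond to the source $f\wedge n$. Then $\Psi_n\to\Psi$ in $L^2(t_0,T;E)$ almost surely. For $E=L^2$ this follows by dominated convergence. For noise of type (b) it follows because $\|e^{tL}\|_{L^1\to H^\alpha}\le Ct^{-1/4-\alpha/2}$ is square integrable. Thus $X_n\to X$ in probability. Since $Y_n\uparrow Y$, we obtain $X=Y$. \qed

\end{document}
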